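\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ejem}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diff}{Diff}

\begin{document}

\title[Foliations with non-zero linear part]{On the analytic classification of codimension one foliations with non-zero linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and motivation}

This paper deals with the analytic classification of germs of singular holomorphic foliations of codimension one in $(\C^{n+1},0)$, $n\geq1$, whose linear part does not vanish. Such a germ is given by an integrable $1$-form
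\[
\omega=\sum_{i,j}c_{ij}y_j\,dy_i+\cdots,\qquad (c_{ij})\neq0,
\]
whose zero set has codimension at least two. Put $C(v)=\sum c_{ij}v_iv_j$. There are two possibilities.

If $C\equiv0$, then $d\omega(0)\neq0$. By Kupka's theorem \cite{K} the foliation is a cylinder over a plane foliation with radial linear part, which is linearizable by Poincar\'e's theorem. So there is only one class, that of $y_1dy_2-y_2dy_1$.

If $C\not\equiv0$, a theorem of Loray \cite{L} shows that the foliation is the pull-back of a plane form
\begin{equation}\label{eta}
\eta=z\,dz+\bigl(a(u)+z\,b(u)\bigr)du,\qquad a\not\equiv0,
\end{equation}
by a map $\rho_f(x,z)=(f(x),z)$, where $f:(\C^n,0)\to(\C,0)$ is not a power. We call $\eta$ a \emph{prepared form}, and denote the foliation by $\F(f,\eta)$. All nilpotent, or cuspidal, foliations are of this type. With $\nu$ the order at the origin, set
\[
d=1+\nu(a),\qquad k=1+\nu(b)\leq\infty,\qquad m=\min(d/2,k).
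\]

In dimension two the nilpotent case has a long history. The case $d<2k$ is due to Moussu \cite{Mo} and Cerveau and Moussu \cite{CM}, and the case $d>2k$ to Berthier, Meziani and Sad \cite{BMS} and Str\'o\.zyna \cite{S}. For $d=2k$, see Meziani \cite{Me}, Meziani and Sad \cite{MS} for the dicritical foliations, and Fern\'andez-S\'anchez and Mozo-Fern\'andez \cite{FM2} for those of Poincar\'e--Dulac type. The main invariant is the holonomy of one component of the exceptional divisor.

In dimension three, Fern\'andez-S\'anchez and Mozo-Fern\'andez \cite{FM1} use such a holonomy to classify the quasi-ordinary foliations
\begin{equation}\label{qo}
d(z^2+f^d)+f^kh(f)\,dz,\qquad f=x_1^{e_1}x_2^{e_2},\quad h(0)\neq0.
\end{equation}
When $d=2k$ they exclude the values $h(0)=\pm2(\sqrt r+1/\sqrt r)$, $r\in\Q\cap(0,1]$, and when $d>2k$ they assume that a center manifold converges. With Neciosup \cite{FMN2}, they extended the method to a class of quasi-homogeneous $f(x_1,x_2)$, for generalized surfaces, and under linearizability assumptions on other components of the divisor. Normal forms, first integrals and the generalized surface property are studied in \cite{FMN1,FMN3,GN}. We know of no earlier classification beyond these cases.

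Our objective is to remove all of these restrictions. Theorem \ref{main} gives a necessary and sufficient condition for conjugacy in every dimension, for every $f$ and every $\eta$. The foliation is determined by the number $m$, a quadratic polynomial $p$, the holonomy and the function $f$. For the excluded values of $h(0)$, a set $Z$ of distinguished transverse coordinates has to be added. For instance, let $d\leq 2k$ be even, and leave those values aside. Then two foliations with the same $m$ and $p$ are conjugate when one and the same germ $g\in\diff(\C,0)$ conjugates their holonomies and satisfies $f_2\circ\varphi=g\circ f_1$ for some $\varphi\in\diff(\C^n,0)$.

If $f$ is quasi-homogeneous, the last condition just says that $f_1$ and $f_2$ are right equivalent, and the classification becomes that of the plane forms. This fails for every other $f$. There are then $N(f)-1\leq n-1$ further moduli, which neither the holonomy nor the separatrix detects, where $N(f)$ is a Brian\c con--Skoda exponent (Corollary \ref{cor}). For the known relation between quasi-homogeneity and moduli in the plane, see Mattei \cite{Ma}. We do not discuss which holonomies are realized, which is a question in dimension two.

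We do not reduce the singularities in $\C^{n+1}$. Instead we prove that the projection $(x,z)\mapsto x$ of Loray's form is unique up to automorphisms of the foliation. This is an analogue of the uniqueness in the splitting lemma for functions, and is proved by Moser's path method. Flows along the leaves and pairs of foliations have been used in the plane in \cite{BCM,DL,T}. The plane classification itself is essentially contained in the papers quoted above. But we need to know how each conjugacy acts on the variable $u$, so we prove a more precise version, working with the fibration $u=\text{const}$ as in \cite{Me,FM2}.

The paper is organized as follows. Section \ref{s2} reduces the problem to the plane. Section \ref{s3} introduces the invariants, and Section \ref{s4} extends a conjugacy of holonomies to a fibered conjugacy. Section \ref{s5} contains the main theorem, its consequences, and examples showing that the invariants are needed.

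We write $f_1\sim f_2$ if $f_2\circ\varphi=f_1$ for some $\varphi\in\diff(\C^n,0)$. The maximal ideal of $\C\{x\}$ is $\mm$, and $J(f)$ is the Jacobian ideal. A \emph{fibered conjugacy over} $\alpha\in\diff(\C,0)$ from $\eta_1$ to $\eta_2$ is a germ of diffeomorphism $(\alpha(u),\psi(u,z))$ that pulls $\eta_2$ back to a multiple of $\eta_1$.

\section{Reduction of the foliation to a canonical form}\label{s2}

We use two published results.

\begin{enumerate}
\item (Loray \cite[Corollary 3]{L}.) If $C\not\equiv0$, there are analytic coordinates $(x,z)$ in which the foliation is defined by $z\,dz+dA+z\,dB$, with $A,B\in\mm$ and $dA\wedge dB=0$.
\item (Mattei and Moussu \cite{MM}.) If $f\in\mm$ is not a power and $G\in\C\{x\}$ satisfies $dG\wedge df=0$, then $G=\ell\circ f$ with $\ell\in\C\{u\}$.
\end{enumerate}

In (1) we have $A\neq0$, for otherwise the foliation would be regular. Writing $A=f^d$, with $f$ not a power, and applying (2) to $B$, we get the form $\F(f,\eta)$. The form $\rho_f^*\eta$ vanishes only in codimension at least two.

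Statement (2) also holds with a parameter. If $G=\sum G_j(x)z^j$ converges and $d_xG\wedge df=0$, then $G_j=\ell_j\circ f$. Choose a curve $\gamma$ with $f(\gamma(s))=s^e$. Since $\sum\ell_j(s^e)z^j=G(\gamma(s),z)$ converges, so does $\sum\ell_j(u)z^j$.

Call a submersion $\pi:(\C^{n+1},0)\to(\C^n,0)$ \emph{admissible} for $\omega$ if $C$ does not vanish on the line $\ker d\pi(0)$. Equivalently, the pull-back of $\omega$ to the curve $\pi^{-1}(0)$ has a simple zero.

\begin{prop}\label{unique}
Let $\pi_0,\pi_1$ be admissible for a singular foliation $\F$. There are an automorphism $\Theta$ of $\F$ and $\varphi\in\diff(\C^n,0)$ such that $\pi_1\circ\Theta=\varphi\circ\pi_0$.
\end{prop}

\begin{proof}
Put $\pi_s=(1-s)\pi_0+s\pi_1$ for $s\in\C$, and let $v_s$ be the vector of signed maximal minors of $d\pi_s(0)$. Then $\pi_s$ is an admissible submersion exactly when $C(v_s)\neq0$. As $C(v_s)$ is a non-zero polynomial in $s$, this holds on a connected open set containing $0$ and $1$. So it is enough to prove the conclusion for $\pi_{s_0}$ and $\pi_s$, with $s$ near a point $s_0$ of that set.

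Complete $x=\pi_s$ to a coordinate system $(x,z)$, with $z$ independent of $s$, and write $\omega=R\,dz+\sum A_i\,dx_i$. All the data below depend holomorphically on $s$. Admissibility means that $\partial_zR(0)\neq0$, so $(x,R)$ is also a coordinate system. Hence the components of $\partial_s\pi_s$ can be written as
\[
(\partial_s\pi_s)_i=\xi_i(x)+c_iR,\qquad \xi_i(0)=0.
\]
The vector field $V_s=-\sum c_i(R\,\partial_{x_i}-A_i\,\partial_z)$ vanishes at $0$, and satisfies
\[
\omega(V_s)=0,\qquad \partial_s\pi_s+d\pi_s(V_s)=\xi\circ\pi_s.
\]
Let $\Theta_s$ and $\varphi_s$ be the flows of the time-dependent fields $V_s$ and $\xi$, starting at time $s_0$. The second identity gives $\pi_s\circ\Theta_s=\varphi_s\circ\pi_{s_0}$. The first one and integrability give $\omega\wedge L_{V_s}\omega=0$. Thus $L_{V_s}\omega$ is a holomorphic multiple of $\omega$, and $\Theta_s$ preserves $\F$.
\end{proof}

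\begin{prop}\label{reduction}
\begin{enumerate}
\item Two singular foliations $\F(f_1,\eta_1)$ and $\F(f_2,\eta_2)$ are analytically conjugate if and only if there is a fibered conjugacy from $\eta_1$ to $\eta_2$, over some $\alpha$, such that $f_2\sim\alpha\circ f_1$.
\item If two prepared forms define conjugate plane foliations, there is a fibered conjugacy between them.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $(\alpha,\psi)$ is a fibered conjugacy and $f_2\circ\varphi=\alpha\circ f_1$, then $(\varphi(x),\psi(f_1(x),z))$ conjugates the foliations.

Conversely, let $\Phi$ be a conjugacy and $\pi(x,z)=x$. Both $\pi$ and $\pi\circ\Phi$ are admissible for the first foliation. By Proposition \ref{unique} we may assume that $\Phi=(\varphi(x),\Psi(x,z))$. With $\tilde f=f_2\circ\varphi$ and some unit $U$, we have
\begin{equation}\label{conj}
\Psi\,d\Psi+\bigl(a_2(\tilde f)+\Psi b_2(\tilde f)\bigr)d\tilde f
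=U\bigl[z\,dz+(a_1(f_1)+zb_1(f_1))df_1\bigr].
\end{equation}
The coefficient of $dz$ gives $\Psi\Psi_z=Uz$, so $\Psi(x,0)=0$. Restricting \eqref{conj} to $z=0$, we get $d\tilde f\wedge df_1=0$. Hence $\tilde f=\alpha\circ f_1$, and $\alpha$ is invertible because $\tilde f$ is not a power.

Now \eqref{conj} gives $d_x\Psi\wedge df_1=0$, so $\Psi=\psi(f_1,z)$. Since $\rho_{f_1}$ is generically a submersion, \eqref{conj} says that $(\alpha,\psi)$ is a fibered conjugacy.

(2) For singular forms this is Proposition \ref{unique} with $n=1$. If $\eta$ is regular, that is $d=1$, the first integral equal to $u$ on $z=0$ is $u+z^2U$ with $U$ a unit. Then $(u,z\sqrt U)$ is a fibered conjugacy from $\eta$ to $z\,dz+\frac12du$.
\end{proof}

\section{The exceptional divisor and its holonomy}\label{s3}

Let $(\alpha,\psi)$ be a fibered conjugacy from $\eta_1$ to $\eta_2$. As above, $\psi=\psi_0(u)z+\psi_1(u)z^2+\cdots$ with $\psi_0(0)\neq0$, and the unit factor is $\psi\psi_z/z$. The coefficients of $du$, $z\,du$ and $z^2du$ give
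\begin{equation}\label{rel}
a_2(\alpha)\alpha'=\psi_0^2a_1,\qquad
b_2(\alpha)\alpha'=\psi_0b_1+3\psi_1a_1,\qquad
\psi_0'\in(a_1,b_1).
\end{equation}
In particular $d$, $\min(d,k)$ and $m$ are invariant.

\subsection*{The divisor}
Assume for the moment that $m$ is an integer. Write $a=u^{2m-1}\hat a$ and $b=u^{m-1}\hat b$, and blow up by $z=u^mt$. Then
\[
\eta=u^{2m-1}(ut\,dt+P\,du),\qquad P(u,t)=mt^2+\hat b(u)t+\hat a(u).
\]
The foliation is generated by $X=ut\,\partial_u-P\,\partial_t$ and, for $t\neq0$, by
\[
Y=u\,\partial_u+Q\,\partial_t,\qquad Q=-P/t.
\]
Put $p(t)=P(0,t)$ and $q(t)=-p(t)/t$. The line $E=\{u=0\}$ is invariant, and its singular points are the roots $t_1,t_2$ of $p$. Three cases occur.

\begin{itemize}
\item[] \textbf{Case 1.} $d<2k$. Then $t_2=-t_1\neq0$.
\item[] \textbf{Case 2.} $d=2k$. Then both roots are non-zero, and they may coincide.
\item[] \textbf{Case 3.} $d>2k$. Then $t_1=0$ and $t_2\neq0$.
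\end{itemize}
If $t_i$ is a non-zero root and $t_j$ is the other one, then
\begin{equation}\label{mu}
q'(t_i)=m(t_j/t_i-1).
\end{equation}

A fibered conjugacy lifts to a map $(\alpha(u),W(u,t))$, holomorphic near $E$. It satisfies $W(u,0)=0$ and $W(0,t)=ct$, where $c=\psi_0(0)/\alpha'(0)^m$, and \eqref{rel} gives $p_2(ct)=c^2p_1(t)$. We call it \emph{normalized} if $c=1$. This can always be arranged by \emph{rescaling} $\eta_2$, that is, by substituting $cz$ for $z$ and dividing by $c^2$. After that, $p_1=p_2$.

\subsection*{The holonomy}
Let $E^*=E\setminus\{t_1,t_2\}$. Take as base point $t_0=0$ in Cases 1 and 2, and $t_0=t_2/2$ in Case 3. Let $F$ be the first integral near $(0,t_0)$ with $F(u,t_0)=u$. It continues along every path of $E^*$, and
\[
F=u\,\theta(t)+O(u^2),\qquad \theta(t)=\exp\int_{t_0}^t\frac{s\,ds}{p(s)},\qquad q\theta'=-\theta .
\]
Continuation along a loop $\gamma$ replaces $F$ by $h_\gamma\circ F$. The germs $h_\gamma\in\diff(\C,0)$ are, up to orientation, the \emph{holonomy} of $E^*$. They form a group $H$.

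In the chart $z=s^m$, $u=sy$, where $t=y^{-m}$, the foliation is given by
\[
m\,ds+(\hat a\,y^{2m-1}+\hat b\,y^{m-1})\,d(sy),
\]
which is regular at the origin. So the holonomy $h_\infty$ of a large circle satisfies $h_\infty^m=\mathrm{id}$.

\subsection*{A recursion}
Suppose that $Q^*(u,t)$ also restricts to $q$ on $E$. For a series $W=t+\sum_{j\geq1}W_j(t)u^j$, the equation $YW=Q^*(u,W)$ is equivalent to
\begin{equation}\label{rec}
L_jW_j:=qW_j'+(j-q')W_j=R_j,\qquad j\geq1 .
\end{equation}
Here $R_j$ is a polynomial in the $W_i$ and $W_i'$ with $i<j$, and in the derivatives of $Q$ and $Q^*$ along $E$. Note that
\begin{equation}\label{var}
L_j(q\theta^jV)=q^2\theta^jV'.
\end{equation}

\begin{lema}\label{remove}
Let $D$ be a disc centered at $t_*$, and $D^*=D\setminus\{t_*\}$.
\begin{enumerate}
\item If $W=\sum W_j(t)u^j$ is holomorphic near $\{0\}\times D^*$ and every $W_j$ extends holomorphically to $D$, then $W$ extends holomorphically near $\{0\}\times D$.
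\item Let $q$ be any holomorphic function with a simple zero at $t_*$, and let $j\geq0$. Suppose that $w$ is holomorphic on $D^*$, and that $qw'+(j-q')w$ is holomorphic at $t_*$. Then $w$ is holomorphic at $t_*$, unless $j/q'(t_*)$ is an integer $\geq2$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) On a circle around $t_*$ we have Cauchy estimates $|W_j|\leq M\eps^{-j}$. By the maximum principle they hold inside it.

(2) The equation has a regular singularity, so $w$ is meromorphic. A pole of order $\ell\geq1$ forces $j=(\ell+1)q'(t_*)$.
\end{proof}

\subsection*{Distinguished coordinates}
We say that $\eta$ is \emph{resonant} if $t_1t_2\neq0$ and $t_2/t_1\in\Q_{>0}$. This happens only in Case 2, and we then number the roots so that $t_2/t_1\geq1$.

Let $I$ be the open segment from $0$ to $t_1$. Let $\M$ be the algebra of functions holomorphic along $I$ which satisfy the following condition.
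\begin{itemize}
\item If $t_1\neq t_2$: the function extends holomorphically to $t_1$.
\item If $t_1=t_2$: the function and each of its derivatives are bounded by some power of $|t-t_1|^{-1}$ as $t\to t_1$ in $I$.
\end{itemize}
The formal series $w=t+\sum_{j\geq1}w_j(t)u^j$ with $w_j\in\M$ form a group $\W$ under substitution in $t$. Call $w\in\W$ \emph{normalizing} if $Yw=q(w)$, that is, if $u\,\theta(w)$ is a formal first integral. In that case, continuing $F$ and $\theta$ along $I$,
\[
u\,\theta(w)=\zeta\circ F
\]
for a formal series $\zeta=u+\cdots$. Let $Z$ be the set of all non-zero constant multiples of the series $\zeta$ so obtained. For non-resonant $\eta$ we put $Z=\emptyset$.

\begin{lema}\label{normalizing}
Let $\eta$ be resonant.
\begin{enumerate}
\item If $t_1=t_2$, there is exactly one normalizing series.
\item If $t_1\neq t_2$, put $\mu=q'(t_1)\in\Q_{>0}$. There is a formal series $\xi=\sum_{j\geq0}\xi_j(t)u^j$ with
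\[
Y\xi=\mu\xi+\epsilon u^\mu .
\]
Its coefficients are holomorphic on a common disc around $t_1$, $\xi_0$ is a local coordinate vanishing at $t_1$, and the constant $\epsilon$ is zero unless $\mu$ is an integer. If $\epsilon=0$, a normalizing series exists.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Here
\begin{equation}\label{theta}
\theta(t)=(1-t/t_1)^{1/m}\exp\frac{t}{m(t_1-t)},
\end{equation}
which grows exponentially along $I$. We solve \eqref{rec} with $Q^*=q$. If $R_j\in\M$, then by \eqref{var} a solution is
\[
w_j=q\theta^j\int_{t_1}^tR_j\,q^{-2}\theta^{-j}.
\]
For each $\ell$, the function $|t-t_1|^{-\ell}|\theta|^{-j}$ eventually decreases as $t\to t_1$ in $I$. So $w_j$ is bounded by a power of $|t-t_1|^{-1}$, and by the equation so are its derivatives. It is the only solution in $\M$, since $q\theta^j\notin\M$.

(2) This is the formal Poincar\'e--Dulac form. Choose $\xi_0$ with $q\xi_0'=\mu\xi_0$. At order $j\geq1$ we must invert $q\partial_t+j-\mu$, which multiplies $\xi_0^\ell$ by $\mu\ell+j-\mu$. For $\ell\geq0$ this vanishes only when $\ell=0$ and $j=\mu$, and that term is absorbed by $\epsilon$. If $\epsilon=0$, then $w=\xi_0^{-1}\circ\xi$ satisfies $Yw=q(w)$, and its coefficients continue along $I$ by \eqref{rec}.
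\end{proof}

Thus $Z$ is non-empty when $t_1$ is a dicritical point, or a saddle-node whose center manifold is $E$.

\subsection*{Equivalences}
If $m$ is not an integer, then $d$ is odd and $d<2k$. The substitution $u=v^2$ gives a prepared form with exponents $(2d,2k)$, which falls under Case 1. We \emph{define} $p$, $h_\gamma$ and $Z$ to be those of this new form. We also adjoin $\sigma(v)=-v$ to the group $H$.

Let $\eta_1,\eta_2$ have the same $m$ and $p$. An \emph{equivalence} from $\eta_1$ to $\eta_2$ is a germ $g\in\diff(\C,0)$ such that
\[
g\circ h^{(1)}_\gamma=h^{(2)}_\gamma\circ g\quad\text{for all }\gamma,
\qquad Z_2\circ g=Z_1,
\]
and which is odd if $m$ is not an integer.

\section{Extension of the conjugacies of the holonomy}\label{s4}

\begin{prop}\label{plane}
Let $\eta_1,\eta_2$ have the same integer $m$ and the same $p$. The relation
\begin{equation}\label{star}
F_2\bigl(\alpha(u),W(u,t)\bigr)=g\bigl(F_1(u,t)\bigr)
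\end{equation}
defines a bijection between normalized fibered conjugacies $(\alpha,W)$ and equivalences $g$. In Cases 1 and 2, $\alpha=g$. In Case 3, $\alpha'(0)=g'(0)$, and each jet of $\alpha$ is determined by the jet of $g$ of the same order through the recursion \eqref{jets} below.
\end{prop}

\begin{proof}
\textbf{Step 1. From a conjugacy to $g$.}
Given $(\alpha,W)$, the left side of \eqref{star} is a first integral, and this defines $g$. Analytic continuation shows that $g$ conjugates the holonomies. The condition on $Z$ is checked in Step 4. The terms of order one in $u$ give $\alpha'(0)=g'(0)$. In Cases 1 and 2, putting $t=0$ gives $\alpha=g$.

Write $\alpha=\sum\alpha_ju^j$ and $g=\sum g_ju^j$. Since $\theta/\theta'=p/t$, the coefficient of $u^{j+1}$ in \eqref{star} reads
\begin{equation}\label{jets}
\alpha_1W_j(t)+\alpha_{j+1}\frac{p(t)}t=K_j(t),\qquad j\geq1,
\end{equation}
where $K_j$ is determined by $g_1,\dots,g_{j+1}$, $\alpha_1,\dots,\alpha_j$ and $W_1,\dots,W_{j-1}$. So $g$ and $\alpha$ determine $W$. In Case 3 we have $W_j(0)=0$ and $p'(0)\neq0$, so \eqref{jets} determines $\alpha_{j+1}$ too. This proves injectivity and the assertions about $\alpha$.

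From now on $g$ is a given equivalence.

\smallskip
\textbf{Step 2. Solution of \eqref{star} near $t=0$.}
In Cases 1 and 2 take $\alpha=g$. From $X_iF_i=0$ we get $F_i=u+ut^2e_i(u,t)$, where the $e_i$ are units that agree on $E$. Both sides of \eqref{star} equal $g(u)$ when $W=t=0$. After subtracting $g(u)$ and dividing by it, the equation becomes
\[
W^2e_2(g(u),W)=t^2e(u,t),
\]
with $e$ holomorphic and $e(0,t)=e_2(0,t)$. Taking square roots, we find a holomorphic solution with $W(0,t)=t$ and $W(u,0)=0$.

In Case 3 we work near $\{0\}\times\Delta$, where $\Delta=\{|t|<|t_2|\}$. For either form, put $r=d-2k\geq1$ and consider the Li\'enard variable $y=z+\int_0^ub$. Then $\eta=z\,dy+a\,du$, so $Xy=-a\,u^{1-k}$. Also $y=u^k(t-t_2+O(u))$. Hence $v=y^{1/k}$ and $t$ are coordinates, and $Xv$ is $v^{r+1}$ times a unit. On $E$ this unit is a constant multiple of $(t-t_2)^{-(k+r)/k}$. So the two foliations are generated by
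\[
v^{r_i+1}\partial_v+\hat Q_i(v,t)\,\partial_t,\qquad
\hat Q_i(0,t)=\hat q_i(t)=c_i\,p(t)\,(t-t_2)^{(k+r_i)/k},\quad c_i\neq0 .
\]
This shape is kept if $v$ is composed with an element of $\diff(\C,0)$. We may therefore assume that $v_1(u,t_0)=v_2(g(u),t_0)$.

Let $G_i$ be the first integral with $G_i(v,t_0)=v$. Then
\[
G_i=v-v^{r_i+1}\int_{t_0}^t\frac{ds}{\hat q_i(s)}+O(v^{r_i+2}).
\]
By our choice of $v_1$, the two holonomies around $t=0$ are equal in the variable $v$. Their first non-linear terms give $r_1=r_2=r$ and $\hat q_1'(0)=\hat q_2'(0)$. Hence $\hat q_1=\hat q_2=\hat q$.

Consider the equation $G_2(v,\hat W)=G_1(v,t)$. Subtract $v$ from both sides and divide by $v^{r+1}$. The implicit function theorem gives a unique solution with $\hat W(0,t)=t$ near each point of $\Delta\setminus\{0\}$. It is single-valued, because the holonomies are equal. It satisfies
\[
v^{r+1}\hat W_v+\hat Q_1\hat W_t=\hat Q_2(v,\hat W).
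\]
So $\hat q\hat W_j'-\hat q'\hat W_j$ is holomorphic at $0$ as soon as the preceding coefficients are. By induction and Lemma \ref{remove}, with $j=0$ in part (2), $\hat W$ extends across $t=0$. We obtain a conjugacy $\Phi_0$ near $\{0\}\times\Delta$, equal to the identity on $E$, with $F_2\circ\Phi_0=g\circ F_1$.

It remains to make $\Phi_0$ fibered over $u$. Write $u\circ\Phi_0=ue^S$. By the last identity, $e^S=g'(0)$ on $E$, so $S|_E$ is constant. For $s\in[0,1]$ put $\pi_s=ue^{sS}$. Then $X_1\pi_s=\pi_s\tau_s$, where $\tau_s=t+sX_1S$ restricts to $t$ on $E$. Thus $(\pi_s,\tau_s)$ are coordinates, and we can write
\[
S=\beta_s(\pi_s)+c_s\tau_s,\qquad c_s|_E=0.
\]
It follows that $\partial_s\pi_s-c_sX_1\pi_s=\pi_s\beta_s(\pi_s)$. Let $\Theta$ be the time-one map of $-c_sX_1$, and $\alpha$ that of $u\beta_s(u)\partial_u$. Then $\pi_1\circ\Theta=\alpha(u)$. Moreover, $\Theta$ fixes $E$ pointwise and preserves $F_1$. So $\Phi_0\circ\Theta=(\alpha(u),W)$ solves \eqref{star}. Being fibered, it preserves the divisor $\{X_iu=0\}=\{ut=0\}$, and hence $W(u,0)=0$.

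\smallskip
\textbf{Step 3. Continuation along $E^*$.}
After division by $u$, equation \eqref{star} reduces on $E$ to $\theta(W)=\theta(t)$. On $E^*\setminus\{0\}$ we have $\theta'\neq0$, so there is a unique local solution with $W(0,t)=t$. It does not depend on the path along which $F_1$ and $F_2$ are continued, since $g$ conjugates the holonomies. Thus $W$ is holomorphic near $E^*\cup\{0\}$. It satisfies
\[
Y_1W=Q^*(u,W),\qquad Q^*(u,t)=\frac{u\alpha'(u)}{\alpha(u)}\,Q_2(\alpha(u),t),
\]
so its coefficients obey \eqref{rec}.

By Lemma \ref{remove} and induction on $j$, $W$ extends across every simple non-zero root at which $q'\notin\Q_{>0}$. In view of \eqref{mu}, the only point left is the root $t_1$ of a resonant form.

\smallskip
\textbf{Step 4. The resonant root.}
Here $\alpha=g$. Write $g(u)=\lambda ue^{S(u)}$ with $S(0)=0$. Let $\chi\in\W$ be the flow of $q\partial_t$ at time $-S(u)$, so that $\theta(\chi)=e^S\theta(t)$. Given a normalizing series $w^{(2)}$ for $\eta_2$, with associated series $\zeta_2$, put
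\[
\tilde w=\chi\bigl(u,w^{(2)}(g(u),W(u,t))\bigr).
\]
Then $\tilde w\in\W$ if and only if $W\in\W$, and by \eqref{star}
\begin{equation}\label{key}
\lambda u\,\theta(\tilde w)=\zeta_2\circ g\circ F_1 .
\end{equation}
If $W$ comes from a conjugacy, as in Step 1, then $W\in\W$. So $\tilde w$ is normalizing for $\eta_1$, and $\zeta_2\circ g\in Z_1$. By symmetry $Z_2\circ g=Z_1$, which completes Step 1.

We return to the extension problem, and suppose first that $Z_1\neq\emptyset$. By hypothesis we can choose normalizing series $w^{(1)},w^{(2)}$ with $\zeta_2\circ g=\lambda\zeta_1$. Then \eqref{key} gives $\tilde w=w^{(1)}$, so $W\in\W$. If $t_1\neq t_2$, this says that all the $W_j$ are holomorphic at $t_1$.

If $t_1=t_2$, assume inductively that $R_j$ is holomorphic at $t_1$. Let $t$ be near $t_1$, and let $t'\in I$ satisfy $|t'-t_1|=|t-t_1|$. Integrating along the shorter circular arc from $t'$ to $t$, we get from \eqref{var}
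\[
W_j(t)=q(t)\theta(t)^j\left(\frac{W_j(t')}{q(t')\theta(t')^j}+\int_{t'}^tR_j\,q^{-2}\theta^{-j}\right).
\]
By \eqref{theta}, $|\theta|$ decreases along this arc. As $W_j\in\M$, the single-valued function $W_j$ is bounded by a power of $|t-t_1|^{-1}$ on a whole punctured disc, so it is meromorphic. It has no pole: since $q$ has a double zero, the term $jW_j$ would dominate in \eqref{rec}.

Suppose now that $Z_1=\emptyset$. By Lemma \ref{normalizing}, $t_1\neq t_2$, $\mu$ is an integer, and $Y_1\xi=\mu\xi+\epsilon u^\mu$ with $\epsilon\neq0$. The same construction for $u\partial_u+Q^*\partial_t$ gives $\xi^*$ and $\epsilon^*$. The series $\Xi=\xi^*(u,W)$ satisfies $Y_1\Xi=\mu\Xi+\epsilon^*u^\mu$. Expand it as $\sum_{j\geq0,\ \ell\in\mathbb Z}\Xi_{j,\ell}\,u^j\xi^\ell$. For $\ell<0$ we obtain
\begin{equation}\label{pd}
(j+\mu\ell-\mu)\,\Xi_{j,\ell}+\epsilon(\ell+1)\,\Xi_{j-\mu,\ell+1}=0 .
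\end{equation}
Suppose that $\Xi_{j,\ell}\neq0$ for some $\ell<0$, and take $j$ minimal. The second term of \eqref{pd} then vanishes, so $j+\mu\ell-\mu=0$. Now \eqref{pd} for the pair $(j+\mu,\ell-1)$ reads $\epsilon\ell\,\Xi_{j,\ell}=0$, a contradiction. So the coefficients of $\Xi$, and hence those of $W$, are holomorphic at $t_1$.

In every case, Lemma \ref{remove}(1) shows that $W$ is holomorphic near all of $E$.

\smallskip
\textbf{Step 5. Blowing down.}
We claim that each $W_j$ is a polynomial of degree at most $1+j/m$. Assume this for smaller indices. We have $Q_1=-mt-\hat b_1(u)-\hat a_1(u)/t$, and $Q^*$ is a combination of $t$, $1$ and $1/t$ with coefficients holomorphic in $u$. It follows that $R_j$ is rational, of degree less than $1+j/m$ at infinity. The operator $L_j$ has a regular singularity there, and $L_jt^\ell=(j+m-m\ell)t^\ell+\cdots$. So the entire function $W_j$ is a polynomial, whose degree is $1+j/m$ or at most that of $R_j$. This proves the claim.

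Write $W=\sum_{\ell\geq1}\omega_\ell(u)t^\ell$. By the claim, $u^{m(\ell-1)}$ divides $\omega_\ell$. For small $\eps$, $|W|$ has a bound $M$ on $\{|u|\leq\eps,\ |t|\leq1\}$. The maximum principle then gives $|\omega_\ell(u)u^{-m(\ell-1)}|\leq M\eps^{-m(\ell-1)}$. Therefore
\[
\psi(u,z)=\alpha(u)^mW(u,z/u^m)=\Bigl(\frac{\alpha(u)}u\Bigr)^m\sum_{\ell\geq1}\frac{\omega_\ell(u)}{u^{m(\ell-1)}}\,z^\ell
\]
is holomorphic near the origin, and $\psi_z(0,0)\neq0$. The map $(\alpha,\psi)$ is the required conjugacy.
\end{proof}

If $m$ is not an integer, we apply Proposition \ref{plane} after the substitution $u=v^2$. A fibered conjugacy over $\alpha$ lifts to one over an odd germ $g$ with $g(v)^2=\alpha(v^2)$, and we call it normalized if one of its two lifts is. Conversely, let $g$ be an equivalence and $\Phi$ the normalized conjugacy over $g$. Since $g$ is odd, conjugating $\Phi$ by $(v,z)\mapsto(-v,z)$ gives another normalized conjugacy over $g$. By uniqueness it equals $\Phi$, so $\Phi$ descends to the $(u,z)$-plane.

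Thus every equivalence $g$ determines a normalized fibered conjugacy over a germ $\alpha_g$, and all of them arise in this way. Explicitly:
\[
\begin{array}{ll}
\alpha_g=g&\text{if $d\leq2k$ and $d$ is even},\\[2pt]
\alpha_g(v^2)=g(v)^2&\text{if $d<2k$ and $d$ is odd},\\[2pt]
\alpha_g(u)=g'(0)u+\cdots\ \text{ is given by \eqref{jets}}\quad&\text{if $d>2k$}.
\end{array}
\]

\section{Classification of the singularities}\label{s5}

We can now state the main result.

\begin{teo}\label{main}
Every germ of singular codimension one foliation in $(\C^{n+1},0)$ with non-zero linear part is analytically conjugate to $y_1dy_2-y_2dy_1=0$ or to some $\F(f,\eta)$.

Two singular foliations $\F(f_1,\eta_1)$ and $\F(f_2,\eta_2)$ are analytically conjugate if and only if, after a suitable rescaling of $\eta_2$, the following conditions hold:
\begin{enumerate}
\item $\eta_1$ and $\eta_2$ have the same $m$ and the same $p$;
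\item there is an equivalence $g$ from $\eta_1$ to $\eta_2$ such that $f_2\sim\alpha_g\circ f_1$.
\end{enumerate}
\end{teo}

\begin{proof}
The first assertion was explained in the Introduction and in Section \ref{s2}. By Proposition \ref{reduction}, the foliations are conjugate exactly when there is a fibered conjugacy over some $\alpha$ with $f_2\sim\alpha\circ f_1$. By Section \ref{s3}, such a conjugacy forces $m_1=m_2$, and after a rescaling it is normalized and $p_1=p_2$. By Section \ref{s4}, the germs $\alpha$ over which a normalized conjugacy exists are precisely the $\alpha_g$.
\end{proof}

We next determine how much of $\alpha_g$ matters. Let $N=N(f)$ be the least integer such that $f^N\in\mm J(f)$. We call $f$ \emph{quasi-homogeneous} if $N=1$. This includes monomials and all weighted homogeneous polynomials. By the valuative criterion, $f$ is always integral over $\mm J(f)$. The Brian\c con--Skoda theorem \cite{BS} says that the $n$-th power of an element integral over an ideal of $\C\{x_1,\dots,x_n\}$ belongs to that ideal. So $N\leq n$.

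\begin{lema}\label{left}
The group $\Lambda_f=\{\alpha\in\diff(\C,0):\alpha\circ f\sim f\}$ contains, with finite index, the group $D_N$ of germs $\alpha=u+O(u^N)$. Here $D_1=\diff(\C,0)$.
\end{lema}

\begin{proof}
Write $f^N=Vf$, where $V$ is a vector field vanishing at $0$. Each $\alpha\in D_N$ is the time-one map of a time-dependent field $u^Nc_s(u)\partial_u$. The time-one map $\varphi$ of $c_s(f)V$ satisfies $f\circ\varphi=\alpha\circ f$. Hence $D_N\subset\Lambda_f$.

Let $N\geq2$. By Krull's theorem there is $j\geq N$ with $f^{N-1}\notin\mm J(f)+\mm^{j+1}$. The pairs of $j$-jets $(\varphi,\alpha)$ with $f\circ\varphi\equiv\alpha\circ f\pmod{\mm^{j+1}}$ form an algebraic group. An element $(V,\xi\partial_u)$ of its Lie algebra satisfies $Vf\equiv\xi(f)$, and by the choice of $j$ this forces $\nu(\xi)\geq N$. So the image of the group in the $(N-1)$-jets of $\alpha$ has dimension zero, and is finite. It contains $\Lambda_f/D_N$.
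\end{proof}

\begin{cor}\label{cor}
All foliations $\F(f,\eta)$ below are assumed singular.
\begin{enumerate}
\item If $f_1$ is quasi-homogeneous, the condition $f_2\sim\alpha_g\circ f_1$ in Theorem \ref{main} can be replaced by $f_2\sim f_1$. Equivalently, the foliations are conjugate if and only if $f_1\sim f_2$ and the plane foliations $\eta_1=0$, $\eta_2=0$ are conjugate.
\item In $(\C^3,0)$, for arbitrary $f_1$, it can be replaced by $f_2\sim\alpha_g'(0)f_1$.
\item For $\beta\in\diff(\C,0)$, the analytic class of $\F(\beta\circ f,\eta)$ depends only on the $(N(f)-1)$-jet of $\beta$. If the group $H$ of $\eta$ is not abelian, each class corresponds to only finitely many jets.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{left} and Proposition \ref{reduction} give (1), and also (2), since there $N\leq2$.

For (3), let $A$ be the group of germs $\alpha$ over which $\eta$ has a fibered automorphism. By Proposition \ref{reduction}, $\beta_1$ and $\beta_2$ give conjugate foliations if and only if $\beta_2\in A\,\beta_1\,\Lambda_f$. By Lemma \ref{left}, it only remains to show that $A$ is finite when $H$ is not abelian.

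The relation $p(ct)=c^2p(t)$ forces $c=\pm1$, so the normalized automorphisms have index at most two. By Section \ref{s4} they correspond to elements of the centralizer of $H$, and we show that this centralizer is finite. The group $H$ contains a commutator $u+\kappa u^{j+1}+\cdots$ with $\kappa\neq0$. So every $g$ commuting with $H$ has $g'(0)^j=1$. Recall that a non-trivial germ tangent to the identity has abelian centralizer (see \cite{CM}). Hence $g'(0)=1$ implies $g=\mathrm{id}$, and the centralizer is finite.
\end{proof}

\begin{rem}
The substitution $z\mapsto z-f^kh(f)/2$ turns \eqref{qo} into $\F(f,\eta)$, with $a=\frac d2u^{d-1}$ and $b=-\frac12(u^kh)'$. If $d=2k$, then $p=k(t^2-\frac12h(0)t+1)$, and the resonant forms are exactly those excluded in \cite{FM1}. Corollary \ref{cor}(1) thus classifies all quasi-ordinary foliations, in any number of variables, with no condition on $h(0)$ or on center manifolds.

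The exceptional holonomy of \cite{FM1} is a ramified lift of ours. For instance, let $d\leq 2k$ be even. The component used there is $x_1=0$ in the chart $z=x_1^{me_1}\tau$, and its transversal covers ours by $u=x_1^{e_1}$. The loop $x_2=e^{is}$, $\tau=0$ has as holonomy a generator of the group of this covering, and the loops in $x_2=1$ give lifts of the $h_\gamma^{\pm1}$. So a conjugacy of the exceptional holonomies descends to a conjugacy of the $h_\gamma$.
\end{rem}

We end by showing that $p$, $Z$ and the link between $g$ and $f$ are all needed.

\begin{ejem}
Let $\eta=z\,dz+(u+Bz)du$, so that $m=1$, and put $\lambda=t_1/(t_2-t_1)$. Then $F$ is a constant multiple of $u(t-t_1)^{-\lambda}(t-t_2)^{1+\lambda}$. The values $\lambda=i$ and $\lambda=1+i$ give the same linear holonomy. The ratios $t_2/t_1$ are $1-i$ and $(3-i)/2$, so the polynomials $p$ do not differ by a rescaling, and the foliations are not conjugate. Taking $f=x_1x_2$, we see that for $d=2k$ the theorem of \cite{FM1} must be read with $h(0)^2$ fixed.
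\end{ejem}

\begin{ejem}
Let $\eta_\delta=z\,dz+(Au^3+\delta u^4+Buz)du$ with $AB\neq0$. Then $m=2$ and $p=2t^2+Bt+A$. There is no fibered conjugacy from $\eta_0$ to $\eta_1$. Indeed, the third relation in \eqref{rel} gives $\psi_0'(0)=0$, the second then gives $\alpha''(0)=0$, and the coefficient of $u^4$ in the first gives $\alpha'(0)^5=0$. So $\F(f,\eta_0)$ and $\F(f,\eta_1)$ are never conjugate.

However, their holonomies are conjugate if $p=2(t-1)^2$ or $p=2(t-4)(t-5)$. In the first case the holonomy is generated by the involution $h_\infty$. The same holds in the second, where $\mu=1/2$, and the formal first integral $u/\xi^2$ shows that the holonomy around $t_1=4$ is trivial. So $Z$ cannot be omitted, either in the saddle-node case or in the dicritical one.
\end{ejem}

\begin{ejem}
Let $\eta=z\,dz+(u^2+uz)du$. Its group $H$ is not abelian. Indeed, $\sigma$ conjugates the holonomies $h_1,h_2$ of two symmetric loops around $t_1$ and $t_2=-t_1$. If $H$ were abelian, we would have $h_1=h_2$ and $h_1^2=h_\infty$. Then $H$ would be finite, and hence linearized by an odd germ. This germ would be an equivalence from $\eta$ to $z\,dz+u^2du$, contradicting the invariance of $\min(d,k)$.

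Now let $f$ be any germ that is neither a power nor quasi-homogeneous, for instance $x_1^4+x_2^5+x_1^2x_2^3$. All the foliations $\F(\beta\circ f,\eta)$ are pull-backs of the same plane form, so they have the same holonomy. The separatrix of $\eta$ becomes $z^2+u^3=0$ after a change of $z$ alone, so its preimage is always isomorphic to $z^2+f^3=0$. Nevertheless, by Corollary \ref{cor}(3), their analytic classes depend on exactly $N(f)-1\geq1$ parameters. Hence Corollary \ref{cor}(1) holds for the quasi-homogeneous functions and for no others.
\end{ejem}

\begin{thebibliography}{FMN3}

\bibitem[BCM]{BCM} M. Berthier, D. Cerveau, R. Meziani, \emph{Transformations isotropes des germes de feuilletages holomorphes}, J. Math. Pures Appl. 78 (1999).

\bibitem[BMS]{BMS} M. Berthier, R. Meziani, P. Sad, \emph{On the classification of nilpotent singularities}, Bull. Sci. Math. 123 (1999).

\bibitem[BS]{BS} J. Brian\c con, H. Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}, C. R. Acad. Sci. Paris S\'er. A 278 (1974).

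\bibitem[CM]{CM} D. Cerveau, R. Moussu, \emph{Groupes d'automorphismes de $(\C,0)$ et \'equations diff\'erentielles $ydy+\cdots=0$}, Bull. Soc. Math. France 116 (1988).

\bibitem[DL]{DL} A. A. Diaw, F. Loray, \emph{Pairs of foliations and Mattei-Moussu's theorem}, arXiv:2008.00719.

\bibitem[FM1]{FM1} P. Fern\'andez-S\'anchez, J. Mozo-Fern\'andez, \emph{On the quasi-ordinary cuspidal foliations in $(\C^3,0)$}, arXiv:math/0503063.

\bibitem[FM2]{FM2} P. Fern\'andez-S\'anchez, J. Mozo-Fern\'andez, \emph{Generalized Poincar\'e-Dulac singularities of holomorphic foliations}, Bull. Iranian Math. Soc. 50 (2024), article 87.

\bibitem[FMN1]{FMN1} P. Fern\'andez-S\'anchez, J. Mozo-Fern\'andez, H. Neciosup, \emph{On codimension one foliations with prescribed cuspidal separatrix}, arXiv:1306.4695.

\bibitem[FMN2]{FMN2} P. Fern\'andez-S\'anchez, J. Mozo-Fern\'andez, H. Neciosup, \emph{Analytic classification of a class of cuspidal foliations in $(\C^3,0)$}, arXiv:1603.03556.

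\bibitem[FMN3]{FMN3} P. Fern\'andez-S\'anchez, J. Mozo-Fern\'andez, H. Neciosup, \emph{Dicritical nilpotent holomorphic foliations}, arXiv:1703.10749.

\bibitem[GN]{GN} E. R. Garc\'{\i}a Barroso, H. Neciosup-Puican, \emph{Nilpotent holomorphic foliations on $(\C^n,0)$}, arXiv:2511.15924.

\bibitem[K]{K} I. Kupka, \emph{The singularities of integrable structurally stable Pfaffian forms}, Proc. Nat. Acad. Sci. U.S.A. 52 (1964).

\bibitem[L]{L} F. Loray, \emph{A preparation theorem for codimension one foliations}, Ann. of Math. 163 (2006); arXiv:math/0402411.

\bibitem[Ma]{Ma} J.-F. Mattei, \emph{Quasi-homog\'en\'eit\'e et \'equir\'eductibilit\'e de feuilletages holomorphes en dimension deux}, Ast\'erisque 261 (2000).

\bibitem[MM]{MM} J.-F. Mattei, R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\bibitem[Me]{Me} R. Meziani, \emph{Classification analytique d'\'equations diff\'erentielles $ydy+\cdots=0$ et espace de modules}, Bol. Soc. Brasil. Mat. 27 (1996).

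\bibitem[MS]{MS} R. Meziani, P. Sad, \emph{Singularit\'es nilpotentes et int\'egrales premi\`eres}, Publ. Mat. 51 (2007), 143--161.

\bibitem[Mo]{Mo} R. Moussu, \emph{Holonomie \'evanescente des \'equations diff\'erentielles d\'eg\'en\'er\'ees transverses}, in Singularities and Dynamical Systems, North-Holland, 1985.

\bibitem[S]{S} E. Str\'o\.zyna, \emph{The analytic and formal normal forms for the nilpotent singularity. The case of generalized saddle-node}, Bull. Sci. Math. 126 (2002).

\bibitem[T]{T} Truong Hong Minh, \emph{Sliding invariants and classification of singular holomorphic foliations in the plane}, arXiv:1304.4805.

\end{thebibliography}

\end{document}
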